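\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{bbm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbbm 1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Translation-invariant maximal functions on the infinite-dimensional torus]{Translation-invariant maximal functions \\ on the infinite-dimensional torus}
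\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no uncentered translation-invariant basis on the infinite-dimensional torus differentiates all bounded functions. In contrast, the centered maximal operator of every decreasing sequence of dyadic boxes satisfies Wiener's $L\log L$ inequality with an absolute constant. For the boxes of Rubio de Francia the power of the logarithm is optimal, and differentiation fails in $L^1$ however the boxes are translated. In dimension $d$, the largest weak-type $(1,1)$ norm of these centered operators is comparable to $d$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The countable power $\T^\omega$ of the circle $\T=\R/\Z$ is the basic example of a compact group of infinite dimension. It carries a Haar measure, so one can average a function over small neighborhoods of a point and ask whether the averages converge. The usual way of answering this question is not available, because no metric inducing the topology of $\T^\omega$ is doubling \cite{Ko23}. In his work on Fourier series of infinitely many variables, Rubio de Francia \cite{RdF78,RdF80} replaced balls by the fundamental domains $V_m$ of an increasing sequence of finite subgroups.

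Two bases built from these sets have been studied since. The basis $\mathcal R_0$ consists of the cells of the grids generated by the sets $V_m$, and the basis $\mathcal R$ consists of all their translates. They behave in opposite ways.

\begin{theorem}[\cite{FR20,Ko21}]\label{thm:known}
The maximal operator associated with $\mathcal R_0$ is of weak-type $(1,1)$, whereas $\mathcal R$ does not differentiate $L^\infty(\T^\omega)$.
\end{theorem}

Kosz, Mart\'inez-Perales, Paternostro, Rela, and Roncal \cite{KMPRR22} constructed bases lying between $\mathcal R_0$ and $\mathcal R$, and Kosz, Rey, and Roncal \cite{KRR22} found sharp weak-type bounds for them. Like $\mathcal R_0$, those bases are not invariant under translations. Thus these results do not say whether there is a Hardy--Littlewood theory on $\T^\omega$ which respects the group structure.

This is the problem we address. For uncentered averages the answer is negative, whatever sets are used. For centered averages over the sets $V_m$ it is positive down to $L\log L$, and negative in $L^1$. We also find the exact order of growth of the weak-type $(1,1)$ constant in the corresponding finite-dimensional problem.

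\subsection{Maximal functions and chains of boxes}

We write $|E|$ for the normalized Haar measure of $E$, and we fix a translation-invariant metric inducing the topology of $\T^\omega$. The constants implicit in $\lesssim$, $\gtrsim$, and $\sim$ are absolute.

An \emph{uncentered translation-invariant basis} is a family $\mathcal B$ of measurable sets of positive measure which is closed under translations and contains sets of arbitrarily small diameter. Its maximal operator is
\[
\M_{\mathcal B}f(x)\coloneqq\sup_{x\in B\in\mathcal B}\frac1{|B|}\int_B|f|.
\]
Our first result says that the second half of Theorem~\ref{thm:known} has nothing to do with the shape of the sets $V_m$.

\begin{theorem}\label{thm:uncentered}
Let $\mathcal B$ be any uncentered translation-invariant basis on $\T^\omega$ and let $\varepsilon>0$. There is a set $E$ with $|E|\le\varepsilon$ such that, for almost every $x\in\T^\omega$,
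\[
\limsup_{x\in B\in\mathcal B,\ \diam B\to0}\frac{|E\cap B|}{|B|}=1.
\]
In particular, $\mathcal B$ does not differentiate $L^\infty(\T^\omega)$, and $\M_{\mathcal B}$ is not of restricted weak-type $(p,p)$ for any finite $p$.
\end{theorem}

\noindent This applies, for example, to the balls of every translation-invariant metric inducing the topology. We therefore turn to centered averages.

\begin{definition}
A centered dyadic box is a set $C=\prod_{i\ge1}[-\ell_i/2,\ell_i/2)\subset\T^\omega$, where $\ell_i\in\{1,\frac12,\frac14,\dots\}$ and $\ell_i=1$ for all but finitely many $i$. A chain $\mathcal C$ is a finite or infinite sequence $C_1\supset C_2\supset\cdots$ of such boxes, and
\[
\M^c_{\mathcal C}f(x)\coloneqq\sup_m\frac1{|C_m|}\int_{x+C_m}|f|.
\]
Chains in $\T^d$ are defined in the same way.
\end{definition}

No condition is imposed on the order in which the sides shrink. The main example comes from the sets of Rubio de Francia. For $n\ge0$, $1\le j\le n$, and $1\le k\le n+1$, these are
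\begin{align*}
V_{n^2+j}&=(0,2^{-n})^n\times(0,2^{-j})\times\T\times\T\times\cdots,\\
V_{n^2+n+k}&=(0,2^{-n-1})^k\times(0,2^{-n})^{n+1-k}\times\T\times\T\times\cdots.
\end{align*}
The centered boxes with the same sides form the \emph{Rubio de Francia chain}.

For nonnegative $f$ we put $\Ent(f)\coloneqq\int\Phi(f)-\Phi(\int f)$, where $\Phi(s)\coloneqq s\log s$. The following is a dimension-free form of Wiener's inequality.

\begin{theorem}\label{thm:LlogL}
For every chain $\mathcal C$ and every nonnegative $f\in L\log L(\T^\omega)$,
\begin{equation}\label{eq:wiener}
\int\Big(\M^c_{\mathcal C}f-4\int f\Big)_+\lesssim\Ent(f).
\end{equation}
Consequently, for all measurable $f$, all $\lambda\in(0,\infty)$, and all $p\in(1,\infty)$,
\begin{equation}\label{eq:consequences}
|\{\M^c_{\mathcal C}f>\lambda\}|\lesssim\int\frac{|f|}{\lambda}\log\Big(e+\frac{|f|}{\lambda}\Big)
\qquad\text{and}\qquad
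\|\M^c_{\mathcal C}f\|_{L^p}\lesssim\frac p{p-1}\|f\|_{L^p}.
\end{equation}
If $\diam C_m\to0$, then the averages over $x+C_m$ of each $f\in L\log L(\T^\omega)$ converge to $f(x)$ for almost every $x$.
\end{theorem}

In a fixed dimension, every chain shrinking to a point differentiates $L^1$. On $\T^\omega$ this fails, and moving the boxes does not help.

\begin{theorem}\label{thm:failure}
Let $(a_m)$ be any sequence in $\T^\omega$, and let $\psi\colon[0,\infty)\to[1,\infty)$ be nondecreasing with $\psi(s)=o(\log s/\log\log s)$ as $s\to\infty$. There is a nonnegative $f$ with $\int f\psi(f)<\infty$ such that, for almost every $x\in\T^\omega$,
\[
\limsup_{m\to\infty}\frac1{|V_m|}\int_{x+a_m+V_m}f=\infty.
\]
\end{theorem}

\begin{corollary}
Let $\alpha\in[0,\infty)$. The Rubio de Francia chain differentiates $L(\log L)^\alpha(\T^\omega)$ if and only if $\alpha\ge1$.
\end{corollary}

\noindent Among general Orlicz classes, a factor $\log\log L$ separates Theorems~\ref{thm:LlogL} and~\ref{thm:failure}. We do not close this gap. On the other hand, we can say exactly how fast the weak-type $(1,1)$ inequality degenerates with the dimension.

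\begin{theorem}\label{thm:linear}
For every $d\in\mathbb N$,
\[
\sup_{\mathcal C}\|\M^c_{\mathcal C}\|_{L^1(\T^d)\to L^{1,\infty}(\T^d)}\sim d,
\]
where the supremum is taken over all chains in $\T^d$.
\end{theorem}

The classical covering arguments for nested boxes give a constant exponential in $d$, see \cite[Chapter~I]{Gu75}, and we are not aware of an earlier subexponential bound. Much more is known about the dilates of one symmetric convex body. There Stein and Str\"omberg \cite{SS83} proved the bound $O(d\log d)$, which Naor and Tao \cite{NT10} extended to a class of metric measure spaces. For cubes the constants are unbounded \cite{Al11}, and at least of order $d^{1/4}$ \cite{IS13}, although the $L^p$ norms are bounded for each $p>1$ \cite{Bo14}. For Euclidean balls, the recent preprints \cite{SpSt26} and \cite{WYZZZ26} give $O(\sqrt d\log d)$ and $O(\log\log d)$, respectively. These results do not cover chains, in which one side may be halved arbitrarily many times while another stays fixed.

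We begin with Theorem~\ref{thm:uncentered}, whose proof in Section~\ref{S2} is the shortest and is independent of the others. Section~\ref{S3} contains a martingale inequality and the proof of Theorem~\ref{thm:LlogL}. The same inequality gives the upper bound of Theorem~\ref{thm:linear} in Section~\ref{S4}. In Section~\ref{S5}, one construction yields both Theorem~\ref{thm:failure} and the lower bound of Theorem~\ref{thm:linear}. Section~\ref{S6} is devoted to remarks and open problems.

\section{Uncentered bases}\label{S2}

As in \cite{KMPRR22,KRR22}, the maximal function will be large because many independent directions are available. For an arbitrary set we find these directions by a greedy selection of Dvoretzky--Rogers type, and we detect them with random characters.

\begin{lemma}\label{lem:halo}
Let $\delta\in(0,1)$. If $V\subset\T^\omega$ has positive measure and sufficiently small diameter, depending only on $\delta$, then there are a set $E$ and points $v_1,\dots,v_n\in V$ such that
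\[
|E|+\int_{\T^\omega}\Big(1-\max_{k\le n}\frac{|E\cap(x-v_k+V)|}{|V|}\Big)\,dx\le4\delta.
\]
\end{lemma}

\begin{proof}
Put $c\coloneqq\exp(-2\pi^2/\delta)$ and $r\coloneqq c/(16\pi)$. Choose an integer $K\ge16/(c^2\delta)$, then an integer $n$ with $(1-r^K)^n\le\delta$, and set $d\coloneqq2n$. If the diameter of $V$ is small enough then, after a translation, the first $d$ coordinates of each $u\in V$ are represented by a vector $\bar u\in[-r/d,r/d]^d$.

Let $u$ be uniformly distributed in $V$. Denote the mean and the covariance matrix of $\bar u$ by $b$ and $\Sigma$. The law of $\bar u$ is absolutely continuous, so $\Sigma$ is invertible. In the Euclidean norm $|y|_*\coloneqq(y\cdot\Sigma^{-1}y)^{1/2}$ we have $\E|\bar u-b|_*^2=d$, and the mean squared distance from $\bar u$ to a $k$-dimensional affine subspace through $b$ is $d-k$. Hence we can choose $v_1,\dots,v_n\in V$ successively so that the squared distance from $\bar v_k$ to the affine span of $b,\bar v_1,\dots,\bar v_{k-1}$ is at least $d/2$.

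Let $\gamma_1,\dots,\gamma_K$ be centered Gaussian vectors in $\R^d$ with covariance $\Sigma^{-1}/d$, and let $\theta_1,\dots,\theta_K$ be uniform in $\T$, all independent of each other and of $u$. Let $\gamma_j'\in\Z^d$ be obtained by rounding the coordinates of $\gamma_j$. Define
\[
\chi_j(x)\coloneqq\gamma'_j\cdot(x_1,\dots,x_d)+\theta_j\in\T,
\qquad
E\coloneqq\Big\{x:\frac1K\sum_{j=1}^K\cos2\pi\chi_j(x)\ge\frac c4\Big\}.
\]
For fixed $x$, the variables $\chi_j(x)$ are independent, uniform, and independent of the vectors $\gamma_j$. Chebyshev's inequality gives $\E|E|\le\delta$.

Keep $x$ fixed. Given the variables $\gamma_j\cdot(\bar v_l-b)$ with $l<k$, the variable $\gamma_j\cdot(\bar v_k-b)$ is Gaussian with variance at least $\frac12$. Modulo $1$ its density is therefore at least $1-2\sum_{i\ge1}e^{-\pi^2i^2}\ge\frac12$. It follows that, outside an event of probability $(1-r^K)^n\le\delta$, there is $k$ such that
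\begin{equation}\label{eq:match}
\dist\big(\chi_j(x)-\gamma_j\cdot(\bar v_k-b),\Z\big)\le r\qquad\text{for all }j\le K.
\end{equation}
Next, $|\bar u-b|_*^2\le d/\delta$ with probability at least $1-\delta$. For each such $u$, the mean of $\cos2\pi\gamma_j\cdot(\bar u-b)$ is $\exp(-2\pi^2|\bar u-b|_*^2/d)\ge c$. By Chebyshev's inequality again,
\begin{equation}\label{eq:bias}
\frac1K\sum_{j=1}^K\cos2\pi\gamma_j\cdot(\bar u-b)\ge\frac c2
\end{equation}
outside an event of probability $2\delta$.

Since $|(\gamma'_j-\gamma_j)\cdot(\bar u-\bar v_k)|\le r$, condition \eqref{eq:match} implies that $\chi_j(x-v_k+u)$ is within $2r$ of $\gamma_j\cdot(\bar u-b)$ modulo $1$. As $4\pi r=c/4$, conditions \eqref{eq:match} and \eqref{eq:bias} together give $x-v_k+u\in E$. The index $k$ does not depend on $u$, so
\[
\E\max_{k\le n}\frac{|E\cap(x-v_k+V)|}{|V|}\ge1-3\delta.
\]
After integrating in $x$ we see that the quantity in the statement has expectation at most $4\delta$, and some realization of $E$ is as required.
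\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncentered}]
For $l\ge1$ apply Lemma~\ref{lem:halo} with $\delta=2^{-l-2}\min(\varepsilon,1)$ to a set $B_l\in\mathcal B$, chosen so that $\diam B_l\to0$. Let $E$ be the union of the resulting sets, so that $|E|\le\varepsilon$. The integrands in the lemma have summable integrals, and hence tend to zero almost everywhere. It remains to note that each set $x-v_k+B_l$ belongs to $\mathcal B$ and contains $x$.
\end{proof}

\section{The $L\log L$ estimate}\label{S3}

Doubling a side of a box amounts to convolving with a symmetric two-point measure. For such a sequence of averaging operators $A_j$, Rota's theorem \cite{Ro62} controls $\sup_jA_j^2|f|$. To reach $A_j$ itself, we let each two-point measure act, at random, either on the function or on the point where it is evaluated. We then split the resulting process into a forward and a backward martingale. The latter device is due to Lyons and Zheng \cite{LZ88}, and its discrete form appears in \cite{NPSS06}.

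By monotone convergence it suffices to treat finite chains and bounded nonnegative functions. A finite chain involves finitely many coordinates, and integrating out the others does not increase $\Ent(f)$. Thus we may work on $\T^d$. After inserting intermediate boxes and reversing the order, the chain becomes
\[
Q_0\subset Q_1\subset\dots\subset Q_N=\T^d,
\]
where $Q_j$ is obtained from $Q_{j-1}$ by doubling one side. We keep this setting until the end of Section~\ref{S4}.

Let $\ell_{j,1},\dots,\ell_{j,d}$ be the sides of $Q_j$. Write $A_jf(x)$ and $A'_jf(x)$ for the averages of $f$ over $x+Q_j$ and $x+\frac12Q_j$. Put $\tau_hf\coloneqq f(\cdot+h)$ and $T_h\coloneqq\frac12(\tau_h+\tau_{-h})$. If step $j$ doubles side $i$, set $h_j\coloneqq\frac14\ell_{j-1,i}e_i$. Finally, let $B_j\coloneqq\prod_{i=1}^dT_{\ell_{j,i}e_i/4}$. All these operators commute, and
\begin{equation}\label{eq:algebra}
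A_j=B_jA'_j,\qquad A'_j=T_{h_j}A'_{j-1},\qquad B_{j-1}=T_{h_j}P_j,\qquad B_j=T_{2h_j}P_j,
\end{equation}
where $P_j$ is the product of the $d-1$ factors of $B_j$ which are not affected by step $j$.

Let $\xi_1,\dots,\xi_N$ be independent and equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Set
\[
S_j\coloneqq\xi_1h_1+\dots+\xi_jh_j,
\qquad
R_j\coloneqq\begin{cases}T_{h_j}&\text{if }\xi_j=0,\\ \mathrm{Id}&\text{if }\xi_j\ne0,\end{cases}
\]
with $S_0=0$. Then $\E[R_j\tau_{\xi_jh_j}]=T_{h_j}$. We also allow an auxiliary random element $\eta$, independent of the $\xi_j$.

\begin{proposition}\label{prop:main}
Let $f_0,\dots,f_N$ be bounded nonnegative functions on $\T^d$. Let $\sigma_0,\dots,\sigma_N$ be uniformly bounded nonnegative random functions such that $\sigma_j$ depends only on $\eta,|\xi_1|,\dots,|\xi_j|$ and
\begin{equation}\label{eq:source}
\E[\tau_{S_j}\sigma_j]=A'_jf_j.
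\end{equation}
Define $g_0\coloneqq\sigma_0$ and $g_j\coloneqq R_jg_{j-1}+\sigma_j$. Then
\[
\int\Big(\max_{0\le k\le N}A_k(f_0+\dots+f_k)-4\sum_{j=0}^N\int f_j\Big)_+
\lesssim\sum_{j=1}^N\E\int\big(\Phi(g_{j-1})-\Phi(R_jg_{j-1})\big).
\]
\end{proposition}

\begin{proof}
Let $Z_0$ be uniform in $\T^d$ and independent of everything else. Put
\[
Z_j\coloneqq Z_0+S_j,\qquad M_j\coloneqq(B_jg_j)(Z_j).
\]
Each $Z_j$ is uniform and independent of $(\eta,\xi_1,\dots,\xi_N)$. Since $g_k=\sum_{j\le k}R_k\cdots R_{j+1}\sigma_j$, independence, \eqref{eq:source}, and \eqref{eq:algebra} give
\begin{equation}\label{eq:representation}
\E[M_k\,|\,Z_0=x]=\sum_{j\le k}B_kT_{h_k}\cdots T_{h_{j+1}}A'_jf_j(x)=A_k(f_0+\dots+f_k)(x).
\end{equation}

We first study one step of the process $\sqrt{M_j}$. Fix $j\ge1$ and abbreviate
\[
h\coloneqq h_j,\qquad T\coloneqq T_h,\qquad D\coloneqq\tfrac12(\tau_h-\tau_{-h}),\qquad w\coloneqq\sqrt{P_jg_{j-1}}.
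\]
Set $q_j\coloneqq(Dw(Z_{j-1}))^2$, so that $\E q_j=\E\|Dw\|_{L^2}^2$. We have
\[
M_{j-1}=T(w^2)(Z_{j-1})=(Tw(Z_{j-1}))^2+q_j.
\]
Thus $\delta_j\coloneqq\sqrt{M_{j-1}}-Tw(Z_{j-1})$ satisfies
\begin{equation}\label{eq:gap}
\delta_j\ge0,\qquad\delta_j\sqrt{M_{j-1}}\le q_j.
\end{equation}
On the other hand, $\sigma_j\ge0$ and Jensen's inequality give $\sqrt{M_j}\ge T_{2h}R_jw(Z_j)$. Using $T_{2h}=\mathrm{Id}+2D^2$ and $\tau_{\pm h}=T\pm D$, we obtain
\begin{equation}\label{eq:step}
\sqrt{M_j}-\sqrt{M_{j-1}}\ge\Delta_j-\delta_j,
\qquad
\Delta_j\coloneqq2D^2Tw(Z_{j-1})+\xi_jT_{2h}Dw(Z_{j-1}).
\end{equation}

Now define
\[
\beta_j\coloneqq4\xi_j\,DTw(Z_j),\qquad\alpha_j\coloneqq\Delta_j-\beta_j,
\]
and consider the increasing and the decreasing filtration
\[
\mathcal F_j\coloneqq\sigma(\eta,Z_0,\xi_1,\dots,\xi_j),
\qquad
\mathcal G_j\coloneqq\sigma(\eta,|\xi_1|,\dots,|\xi_N|,Z_j,\xi_{j+1},\dots,\xi_N).
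\]
The function $w$ is measurable with respect to both $\mathcal F_{j-1}$ and $\mathcal G_j$. For any function $\phi$ and point $z$ we have $\E[\xi_j\phi(z+\xi_jh)]=\frac12D\phi(z)$. Therefore
\[
\E[\beta_j\,|\,\mathcal F_{j-1}]=2D^2Tw(Z_{j-1})=\E[\Delta_j\,|\,\mathcal F_{j-1}],
\]
and $(\alpha_j)$ is a martingale difference sequence for $(\mathcal F_j)$. Moreover, $\beta_j$ is $\mathcal G_{j-1}$-measurable, and $\E[\beta_j\,|\,\mathcal G_j]=0$ because $\xi_j$ is symmetric given $\mathcal G_j$. So $(\beta_j)$ is a martingale difference sequence in reversed time. Since $T$, $T_{2h}$, and $D$ are contractions on $L^2$, we have $\E\alpha_j^2+\E\beta_j^2\lesssim\E q_j$. With
\[
\Gamma\coloneqq\max_{0\le j\le k\le N}\Big|\sum_{j<l\le k}\Delta_l\Big|,\qquad q\coloneqq q_1+\dots+q_N,
\]
two applications of Doob's $L^2$ inequality yield $\E\Gamma^2\lesssim\E q$.

Let $m\coloneqq\max_j\sqrt{M_j}$, attained at the index $j$. If $\sqrt{M_N}<m/2$, let $k>j$ be the first index with $\sqrt{M_k}<m/2$. Summing \eqref{eq:step} over $j<l\le k$ and using \eqref{eq:gap}, we get $m/2\le\Gamma+2q/m$, whence $m^2\le4\Gamma^2+8q$. Thus in all cases
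\[
\max_jM_j\le4M_N+4\Gamma^2+8q.
\]
We condition on $Z_0$ and use \eqref{eq:representation}, recalling that $A_N$ is integration over $\T^d$. This shows that the left-hand side in the proposition is $\lesssim\E q$.

It remains to estimate $\E q_j$. The function $(s,t)\mapsto(\sqrt s-\sqrt t)^2$ is convex and $P_j$ is an average of translations, so $\|Dw\|_{L^2}\le\|D\sqrt{g_{j-1}}\|_{L^2}$. Also, $\Phi''(s)=1/s$ implies
\[
\frac{\Phi(s)+\Phi(t)}2-\Phi\Big(\frac{s+t}2\Big)\ge\frac{(s-t)^2}{8\max(s,t)}\ge\frac{(\sqrt s-\sqrt t)^2}8.
\]
Since $R_j$ is independent of $g_{j-1}$ and equals $T$ with probability $\frac12$, we conclude that
\[
\E q_j\le2\,\E\int\big(\Phi(g_{j-1})-\Phi(Tg_{j-1})\big)=4\,\E\int\big(\Phi(g_{j-1})-\Phi(R_jg_{j-1})\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LlogL}]
In Proposition~\ref{prop:main} take $f_0=f$, $\sigma_0=A'_0f$, and $f_j=\sigma_j=0$ for $j\ge1$. The right-hand side telescopes to $\int\Phi(A'_0f)-\E\int\Phi(g_N)$, which is at most $\Ent(f)$ by Jensen's inequality. This proves \eqref{eq:wiener}.

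Applying \eqref{eq:wiener} to $1+f$ gives $\int(\M^c_{\mathcal C}f-3)_+\lesssim\int f\log(e+f)$. We use this with $\lambda^{-1}f\one_{\{f>\lambda\}}$ in place of $f$ and obtain
\[
\int(\M^c_{\mathcal C}f-4\lambda)_+\lesssim\int_{\{f>\lambda\}}f\log\Big(e+\frac f\lambda\Big).
\]
The first estimate in \eqref{eq:consequences} follows by Chebyshev's inequality, after replacing $\lambda$ by $\lambda/5$. Integrating instead against $\lambda^{p-2}\,d\lambda$, we find
\[
\frac{4^{1-p}}{p(p-1)}\int(\M^c_{\mathcal C}f)^p\lesssim\frac p{(p-1)^2}\int f^p,
\]
which implies the second estimate. Almost everywhere convergence follows from \eqref{eq:consequences} and the density of continuous functions in $L\log L$.
\end{proof}

\section{Weak-type $(1,1)$ estimates in dimension $d$}\label{S4}

To prove the upper bound in Theorem~\ref{thm:linear}, we insert the pieces of a Calder\'on--Zygmund decomposition into Proposition~\ref{prop:main}, each at its own time. The obvious solution $\sigma_j=R_j\cdots R_1A'_0f_j$ of \eqref{eq:source} may have very large entropy. The next lemma provides a better one.

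\begin{lemma}\label{lem:kernels}
For a suitable $\eta$ there are random even probability densities $\kappa_0,\dots,\kappa_N$ with the following properties. The density $\kappa_j$ depends only on $\eta,|\xi_1|,\dots,|\xi_j|$, it is supported in the closure of $\frac12Q_j$, and
\[
\E[\tau_{S_j}\kappa_j]=|\tfrac12Q_j|^{-1}\one_{\frac12Q_j},
\qquad
\E\log_2\big(|Q_j|\,\|\kappa_j\|_{L^\infty}\big)\le4d.
\]
\end{lemma}

\begin{proof}
Different coordinates involve independent variables, so we can build $\kappa_j$ as a product of $d$ densities on the line. Fix $j$ and a coordinate $i$, and put $a\coloneqq\ell_{j,i}/4$. Let $u_k$ be the uniform density on $(-a2^{-k},a2^{-k})$, and let $\nu_k$ give mass $\frac12$ to each of the points $\pm a2^{-k}$. Then $u_k=\nu_{k+1}*\nu_{k+2}*\cdots$. For $s\ge0$ we have, almost everywhere,
\begin{equation}\label{eq:schauder}
u_s=\sum_{r\ge1}2^{-r}\,\pi_{s,r}*u_{s+r}*u_{s+r},
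\end{equation}
where $\pi_{s,r}$ is the symmetric probability measure on the points $\pm a2^{-s}(1-2^{1-r})$. Indeed, let $\Lambda_I$ be the hat function of height $1$ on an interval $I$. After rescaling, \eqref{eq:schauder} is the Faber--Schauder expansion
\[
\one_{(-1,1)}=\Lambda_{[-1,1]}+\frac12\sum_{k\ge0}\big(\Lambda_{[1-2^{-k},1]}+\Lambda_{[-1,-1+2^{-k}]}\big),
\]
which follows by iterating the identity $t=\frac12\Lambda_{[0,1]}(t)+(2t-1)_+$ on $[0,1]$.

List the steps $l\le j$ which double side $i$, from the last to the first. The corresponding vectors $h_l$ have lengths $a/2,a/4,\dots,a2^{-n}$ for some $n\ge0$. Let $\epsilon_1,\dots,\epsilon_n$ be the corresponding values of $|\xi_l|$, and continue this sequence by independent fair bits $\epsilon_{n+1},\epsilon_{n+2},\dots$, which we include in $\eta$. Let $s\ge0$ be the number of initial ones in the sequence, and let $r\ge1$ be the length of the run of zeros which follows them. Then $s$ and $r$ are independent, $\mathbb P(r=k)=2^{-k}$, and $\E(s+r)=3$.

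Given the bits, the law $\zeta$ of the $i$-th coordinate of $S_j$ is the convolution of the measures $\nu_k$ with $k\le n$ and $\epsilon_k=1$. None of these indices lies in $(s,s+r]$. Let $\rho$ be the convolution of all the other $\nu_k$ with $k\notin(s,s+r]$, so that $\zeta*\rho=\nu_1*\dots*\nu_s*u_{s+r}$. Define
\[
\kappa\coloneqq\rho*\pi_{s,r}*u_{s+r}.
\]
Averaging first in $r$ and using \eqref{eq:schauder}, we get $\E[\zeta*\kappa]=\E[\nu_1*\dots*\nu_s*u_s]=u_0$, which is the required identity. The measures $\rho$ and $\pi_{s,r}*u_{s+r}$ are supported within distances $a(1-2^{-s}+2^{-s-r})$ and $a(2^{-s}-2^{-s-r})$ of the origin, so $\kappa$ is supported in $[-a,a]$. Finally, $\ell_{j,i}\|\kappa\|_{L^\infty}\le2^{s+r+1}$ and $\E(s+r+1)=4$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:linear}]
By homogeneity, it suffices to show that
\[
|\{\max_kA_kf>8\}|\lesssim d\int f
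\]
for bounded nonnegative $f$. We may assume that $\int f\le1$.

Let $\mathcal P_j$ be the standard dyadic partition of $\T^d$ into translates of $Q_j$. These partitions are nested. Call a cell \emph{selected} if it is maximal among the cells on which the average of $f$ exceeds $2^d$. On a selected cell the average is at most $2^{d+1}$. For $j\ge1$, let $f_j$ be the restriction of $f$ to the selected cells of $\mathcal P_j$, and put $f_0\coloneqq f-\sum_{j\ge1}f_j$.

The function $f_0+\dots+f_j$ vanishes on each cell of $\mathcal P_j$ which is strictly contained in a selected cell, and its average on any other cell of $\mathcal P_j$ is at most $2^{d+1}$. A translate of $Q_j$ meets at most $2^d$ cells of $\mathcal P_j$, so
\begin{equation}\label{eq:height}
A_j(f_0+\dots+f_j)\le2^{2d+1}.
\end{equation}
Let $\Omega$ be the union of the sets $P+\overline{Q_j}$ over all $j$ and all selected $P\in\mathcal P_j$. Then $|\Omega|\le2^d\sum_P|P|\le\int f$, and $A_kf=A_k(f_0+\dots+f_k)$ outside $\Omega$.

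Apply Proposition~\ref{prop:main} to $1+f_0,f_1,\dots,f_N$, with $\sigma_0=1+\kappa_0*f_0$ and $\sigma_j=\kappa_j*f_j$ for $j\ge1$. We obtain
\[
|\{\max_kA_kf>8\}\setminus\Omega|\lesssim\E\int\Big(\Phi(g_0)-\Phi(g_N)+\sum_{j=1}^N\big(\Phi(g_j)-\Phi(g_j-\sigma_j)\big)\Big).
\]
Here $g_j\ge1$, so $\Phi(g_N)\ge0=\Phi(1)$. By the convexity of $\Phi$, and then by Jensen's inequality, the right-hand side is at most
\begin{equation}\label{eq:budget}
\sum_{j=0}^N\E\int(\kappa_j*f_j)(1+\log g_j)\le\sum_{j=0}^N\E\int f_j\big(1+\log(\kappa_j*g_j)\big).
\end{equation}
Now $g_j=1+\sum_{l\le j}\mu_{l,j}*f_l$, where $\mu_{l,j}\coloneqq R_j\cdots R_{l+1}\kappa_l$ is a probability density supported in the closure of $\frac12Q_j$. Each $\kappa_j*\mu_{l,j}$ is supported in $\overline{Q_j}$ and bounded by $\|\kappa_j\|_{L^\infty}$. Thus \eqref{eq:height} gives
\[
\kappa_j*g_j\le1+2^{2d+1}|Q_j|\,\|\kappa_j\|_{L^\infty}\le2^{2d+2}|Q_j|\,\|\kappa_j\|_{L^\infty}.
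\]
By Lemma~\ref{lem:kernels}, the sums in \eqref{eq:budget} are at most $(6d+3)\int f$, and the proof is complete.
\end{proof}

\section{Divergence at the $L^1$ endpoint}\label{S5}

We divide a unit mass among the leaves of a binary tree of depth $K$ and assign a box to each leaf. The mass of a leaf, averaged over its own box, fills a set of measure $2^{-K}$, and these sets tile the torus. Averaged over the larger boxes, the same mass spreads onto the other tiles, and each level of the tree adds a constant to the average there. Reusing mass which is released at different times is the idea behind the counterexamples of Ornstein \cite{Or68} and Tao \cite{Ta15}. Testing averages over boxes on periodic arrays of point masses goes back to \cite{MS92,Al11}.

We start with the one-dimensional building blocks. Consider the circle $\mathbb S\coloneqq\R/4\Z$ with its normalized measure, divided into $E_0\coloneqq[-1,1)$ and $E_1\coloneqq[1,3)$. Let $I_L\varphi(\theta)$ denote the average of $\varphi$ over the arc of length $L$ centered at $\theta$. Fix a large integer $K$ and put $\varepsilon\coloneqq K^{-2}$. Given $\alpha,\beta\in\mathbb S$, define
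\begin{align*}
\varphi_0(\theta)&\coloneqq\varepsilon^{-1}\big(\one_{|\theta-\alpha-1/2|<\varepsilon}+\one_{|\theta-\alpha+1/2|<\varepsilon}\big),
\qquad
\varphi_1(\theta)\coloneqq2\varepsilon^{-1}\one_{|\theta-\beta-2|<\varepsilon},\\
G(\theta)&\coloneqq\one_{E_0}(\theta+\beta-\alpha+\tfrac12)+\one_{E_0}(\theta+\beta-\alpha-\tfrac12).
\end{align*}
All three functions have mean $1$. The two shifts in $G$ differ by $1$, so one of them is at distance at least $\frac12$ from $0$. Hence
\begin{equation}\label{eq:G}
\int_{E_1}G\ge\frac18,\qquad\int G^2=\frac32.
\end{equation}
Call $\theta$ \emph{regular} if its distance from $-1,0,1$ and from the jumps of $G$ exceeds $2\varepsilon$. The other points have measure at most $7\varepsilon$. If $\theta$ is regular, $|z-\alpha|\le\varepsilon$, and $|z'-\beta|\le\varepsilon$, then
\begin{equation}\label{eq:blocks}
I_1\varphi_0(\theta+z)=2\one_{E_0}(\theta),\qquad
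I_2\varphi_1(\theta+z')=2\one_{E_1}(\theta),\qquad
I_2\varphi_0(\theta+z')=G(\theta).
\end{equation}

A \emph{leaf} is a binary word $w=w_1\dots w_K$, and a \emph{node} is a binary word of length less than $K$, possibly empty. We write $w|j$ for $w_1\dots w_j$. Given a map $\theta_u\colon\T^\omega\to\mathbb S$ for each node $u$, we set
\begin{equation}\label{eq:tree}
f_K(x)\coloneqq2^{-K}\sum_{w}\prod_{j=0}^{K-1}\varphi_{w_{j+1}}\big(\theta_{w|j}(x)\big),
\end{equation}
so that $0\le f_K\le(2K^2)^K$. Each $x$ determines a leaf $w(x)$ by the rule $\theta_{w|j}(x)\in E_{w_{j+1}}$ for $0\le j<K$. We write $\Theta_j(x)\coloneqq\theta_{w(x)|j}(x)$.

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Let $n$ be large, $d\coloneqq n+1$, and $\ell\coloneqq2^{-d}$. For $1\le k\le d$, let $W_k\coloneqq a_m+V_m$ with $m=n^2+n+k$. The $i$-th side of $W_k$ is $\ell$ if $i\le k$, and $2\ell$ if $k<i\le d$. Let $z_{k,i}\in\mathbb S$ be the $i$-th coordinate of the center of $W_k$, divided by $\ell$.

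Divide $\mathbb S$ into arcs of length $\varepsilon$, and color each pair $i<k$ by the arcs containing $z_{k,i}$ and $z_{i,k}$. If $n$ is large enough, Ramsey's theorem gives a set $H\subset\{1,\dots,d\}$ with $2^{K+1}-1$ elements and points $\alpha,\beta\in\mathbb S$ such that, for $i,k\in H$,
\[
|z_{k,i}-\alpha|\le\varepsilon\quad\text{if }i<k,\qquad|z_{k,i}-\beta|\le\varepsilon\quad\text{if }i>k.
\]
Label the nodes and leaves by distinct elements $\iota(\cdot)$ of $H$ so that, for every node $u$, the words beginning with $u1$ have labels smaller than $\iota(u)$, and those beginning with $u0$ have larger labels. Put $\theta_u(x)\coloneqq x_{\iota(u)}/\ell$ modulo $4$. These variables are independent and uniform, and hence so are $\Theta_0,\dots,\Theta_{K-1}$. In particular, $\int f_K=1$.

Suppose that all $\Theta_j(x)$ are regular, and let $w=w(x)$ and $k=\iota(w)$. We estimate the average of $f_K$ over $x+W_k$. Fix $j$ with $w_{j+1}=1$ and consider the terms of \eqref{eq:tree} whose leaves begin with $(w|j)0$. The side of $W_k$ corresponding to a node $w|l$ is $\ell$ if $w_{l+1}=0$, and $2\ell$ if $w_{l+1}=1$. By \eqref{eq:blocks}, each of the nodes $w|l$ with $l<j$ contributes a factor $2$, and $w|j$ contributes $G(\Theta_j)$. The sides corresponding to the nodes beginning with $(w|j)0$ are all equal to $2\ell$. Summing over $j$, we obtain
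\begin{equation}\label{eq:lower}
\frac1{|W_k|}\int_{x+W_k}f_K\ge\frac12\sum_{j=0}^{K-1}Y_j,
\qquad
Y_j\coloneqq\one_{E_1}(\Theta_j)\,G(\Theta_j)\,X_{(w|j)0},
\end{equation}
where $X_v\coloneqq1$ for leaves $v$, and for nodes $v$,
\[
X_v\coloneqq\tfrac12I_2\varphi_0(\theta_v+z_{k,\iota(v)})\,X_{v0}+\tfrac12I_2\varphi_1(\theta_v+z_{k,\iota(v)})\,X_{v1}.
\]

Condition on $\Theta_0,\dots,\Theta_{K-1}$. This fixes $w$ and $k$, while the variables $\theta_v$ at the nodes off the path of $w$ remain independent and uniform. The functions $I_2\varphi_0$ and $I_2\varphi_1$ are averages of translates of $G$ and $2\one_{E_1}$, respectively. Thus they have mean $1$, their second moments are at most $\frac32$ and $2$, and their product has mean at most $2$. By induction from the leaves, each $X_v$ off the path has conditional mean $1$ and conditional second moment at most $8$, because
\[
\tfrac14\big(\tfrac32\cdot8+2\cdot8+2\cdot2\big)=8.
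\]
The variables $X_{(w|j)0}$ with $w_{j+1}=1$ involve disjoint subtrees, so they are conditionally independent. Together with \eqref{eq:G}, this shows that the $Y_j$ are uncorrelated, with $\E Y_j\ge\frac18$ and $\E Y_j^2\le12$. By Chebyshev's inequality, $\sum_jY_j\ge K/16$ outside a set of measure $O(1/K)$. The set where some $\Theta_j$ is not regular has measure at most $7/K$. Therefore
\begin{equation}\label{eq:large}
\Big|\Big\{x:\sup_{m\ge n}\frac1{|V_m|}\int_{x+a_m+V_m}f_K<\frac K{32}\Big\}\Big|\lesssim\frac1K.
\end{equation}

The assumption on $\psi$ gives $\psi((2K^2)^K)=o(K)$. Choose integers $K_l\ge l$ with
\[
\sum_{l\ge1}\frac l{K_l}\,\psi\big((2K_l^2)^{K_l}\big)<\infty,
\]
construct $f_{K_l}$ using some $n\ge l$, and let $f\coloneqq\sup_l\,lf_{K_l}/K_l$. The functions $lf_{K_l}/K_l$ tend to zero almost everywhere, so the supremum is attained, and $\int f\psi(f)$ is bounded by the series above. Since $\sum_l1/K_l<\infty$, almost every $x$ lies in only finitely many of the sets in \eqref{eq:large}. At each such point the averages of $f$ have infinite upper limit.
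\end{proof}

The construction above spends one coordinate on each node. When we may choose the chain, all the nodes of a given length can share a coordinate, at different scales.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:linear}]
The norm is always at least $1$, so we may assume that $d$ is large. Take $K=d$ and $\alpha=\beta=0$. For a node $u$ of length $j$, let $[u]\in\{0,\dots,2^j-1\}$ be the integer with binary expansion $u$, and put
\[
\ell_u\coloneqq4^{[u]-2^d},\qquad\theta_u(x)\coloneqq x_{j+1}/\ell_u\ \text{ modulo }4.
\]
For a leaf $w$, let $C_w\subset\T^d$ be the centered box whose $(j+1)$-th side is $2^{w_{j+1}}\ell_{w|j}$. Each side is nondecreasing in the lexicographic order of $w$, so these boxes form a chain $\mathcal C$. The function $f_K$ in \eqref{eq:tree} has integral $1$. The variables $\Theta_j$ are again independent and uniform, since $w(x)|j$ depends only on $x_1,\dots,x_j$.

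Let $w=w(x)$, suppose that $w_{j+1}=1$, and let $w'$ be a leaf beginning with $(w|j)0$. For $l>j$ we have $[w'|l]<[w|l]$. Hence the $(l+1)$-th side of $C_w$ is a multiple of the period $4\ell_{w'|l}$, and the factor $\varphi_{w'_{l+1}}(\theta_{w'|l})$ averages to exactly $1$. Thus the computation leading to \eqref{eq:lower} applies to $x+C_w$, with every $X_v$ replaced by $1$. As before, $\M^c_{\mathcal C}f_K\ge d/32$ outside a set of measure $O(1/d)$.
\end{proof}

\section{Comments and questions}\label{S6}

The proof of Theorem~\ref{thm:uncentered} uses only that, for every $d$, there is a continuous homomorphism of the group onto $\T^d$. The theorem therefore holds on every compact metrizable abelian group of infinite dimension. The estimates \eqref{eq:consequences} and Theorem~\ref{thm:linear} hold on $\R^d$ as well, for nested centered boxes with sides in $2^{\Z}$. For the upper bounds, one rescales a compactly supported function and finitely many boxes into $\T^d$. For the lower bound, one restricts the periodic example to a large cube.

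Some centering is necessary in Theorem~\ref{thm:LlogL}: the averages over $x+V_m$, which has $x$ as a corner, do not even differentiate $L^\infty$. To see this, let $d=n+1$ be large and put $\chi(x)\coloneqq\lfloor2^dd^{-3/4}\rfloor(x_1+\dots+x_d)$. On $V_{n^2+n+k}$ the real-valued function $\chi$ has variance at most $d^{-1/2}$. As $k$ runs from $1$ to $d$, its mean traverses an interval of length greater than $1$ in steps of at most $d^{-3/4}$. So the set $\{x:\dist(\chi(x),\Z)\le2d^{-1/8}\}$, whose measure is at most $4d^{-1/8}$, has density at least $1-d^{-1/4}$ in one of the boxes $x+V_{n^2+n+k}$, for every $x$. It remains to take the union of these sets over a sparse sequence of values of $d$.

The iterated logarithm in Theorem~\ref{thm:failure} appears because the bumps $\varphi_0,\varphi_1$ must become narrower as the tree becomes deeper. We do not know whether this is a defect of the construction.

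\begin{question}
Does the Rubio de Francia chain differentiate $L\log L/\log\log L$?
\end{question}

Our counterexample uses many boxes lying between two consecutive cubes $V_{n^2}$ and $V_{(n+1)^2}$, and it says nothing about the cubes alone. For the dyadic dilates of a cube in $\R^d$, the weak-type $(1,1)$ constant is $O(\log d)$ by \cite{MS92}.

\begin{question}
Do the centered translates of the cubes $V_{n^2}$ differentiate $L^1(\T^\omega)$?
\end{question}

Finally, the identities \eqref{eq:algebra} rely on the sides being dyadic, and rounding arbitrary sides to powers of $2$ can cost a factor exponential in $d$.

\begin{question}
Do Theorems~\ref{thm:LlogL} and~\ref{thm:linear} remain true for nested centered boxes with arbitrary sides?
\end{question}

\begin{thebibliography}{KMPRR22}
\scriptsize

\bibitem[Al11]{Al11} J.M.~Aldaz, \emph{The weak type $(1,1)$ bounds for the maximal function associated to cubes grow to infinity with the dimension}, Ann. of Math.~{\bf 173} (2011), 1013--1023.

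\bibitem[Bo14]{Bo14} J.~Bourgain, \emph{On the Hardy--Littlewood maximal function for the cube}, Israel J. Math.~{\bf 203} (2014), 275--293.

\bibitem[FR20]{FR20} E.~Fern\'andez, L.~Roncal, \emph{A decomposition of Calder\'on--Zygmund type and some observations on differentiation of integrals on the infinite-dimensional torus}, Potential Anal.~{\bf 53} (2020), 1449--1465.

\bibitem[Gu75]{Gu75} M.~de~Guzm\'an, \emph{Differentiation of integrals in $\R^n$}, Lecture Notes in Mathematics 481, Springer-Verlag, Berlin, 1975.

\bibitem[IS13]{IS13} A.S.~Iakovlev, J.-O.~Str\"omberg, \emph{Lower bounds for the weak type $(1,1)$ estimate for the maximal function associated to cubes in high dimensions}, Math. Res. Lett.~{\bf 20} (2013), 907--918.

\bibitem[Ko21]{Ko21} D.~Kosz, \emph{On differentiation of integrals in the infinite-dimensional torus}, Studia Math.~{\bf 258} (2021), 103--119.

\bibitem[Ko23]{Ko23} D.~Kosz, \emph{On the doubling condition in the infinite-dimensional setting}, Bull. Aust. Math. Soc., published online (2023).

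\bibitem[KMPRR22]{KMPRR22} D.~Kosz, J.~Mart\'inez-Perales, V.~Paternostro, E.~Rela, L.~Roncal, \emph{Maximal operators on the infinite-dimensional torus}, Math. Ann., published online (2022).

\bibitem[KRR22]{KRR22} D.~Kosz, G.~Rey, L.~Roncal, \emph{Weak-type maximal function estimates on the infinite-dimensional torus}, arXiv preprint (2022).

\bibitem[LZ88]{LZ88} T.J.~Lyons, W.~Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque~{\bf 157--158} (1988), 249--271.

\bibitem[MS92]{MS92} M.T.~Men\'arguez, F.~Soria, \emph{Weak type $(1,1)$ inequalities of maximal convolution operators}, Rend. Circ. Mat. Palermo~{\bf 41} (1992), 342--352.

\bibitem[NPSS06]{NPSS06} A.~Naor, Y.~Peres, O.~Schramm, S.~Sheffield, \emph{Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces}, Duke Math. J.~{\bf 134} (2006), 165--197.

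\bibitem[NT10]{NT10} A.~Naor, T.~Tao, \emph{Random martingales and localization of maximal inequalities}, J. Funct. Anal.~{\bf 259} (2010), 731--779.

\bibitem[Or68]{Or68} D.~Ornstein, \emph{On the pointwise behavior of iterates of a self-adjoint operator}, J. Math. Mech.~{\bf 18} (1968/69), 473--477.

\bibitem[Ro62]{Ro62} G.-C.~Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc.~{\bf 68} (1962), 95--102.

\bibitem[RdF78]{RdF78} J.L.~Rubio~de~Francia, \emph{Nets of subgroups in locally compact groups}, Comment. Math. Prace Mat.~{\bf 20} (1977/78), 453--466.

\bibitem[RdF80]{RdF80} J.L.~Rubio~de~Francia, \emph{Convergencia de series de Fourier de infinitas variables}, Publ. Sec. Mat. Univ. Aut\`onoma Barcelona~{\bf 21} (1980), 237--241.

\bibitem[SpSt26]{SpSt26} D.~Spector, C.B.~Stockdale, \emph{The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$}, arXiv:2609.05377 (2026).

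\bibitem[SS83]{SS83} E.M.~Stein, J.-O.~Str\"omberg, \emph{Behavior of maximal functions in $\R^n$ for large $n$}, Ark. Mat.~{\bf 21} (1983), 259--269.

\bibitem[Ta15]{Ta15} T.~Tao, \emph{Failure of the $L^1$ pointwise and maximal ergodic theorems for the free group}, Forum Math. Sigma~{\bf 3} (2015), e27.

\bibitem[WYZZZ26]{WYZZZ26} Z.~Wang, J.~Yu, F.~Zhang, X.~Zhang, S.~Zhao, \emph{The Lebesgue differentiation theorem in infinite dimensions}, arXiv:2612.15441 (2026).

\end{thebibliography}

\end{document}
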